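\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs of Bounds for Progressions\\ in a Binary Subset-Sum Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given bits \(u_0,u_1,\ldots\), put \(X_0=1\) and \(X_{n+1}=2X_n+u_n\), and write \(L_u(N)\) for the length of the longest arithmetic progression in \([1,N]\) whose terms are subset sums of \((X_n)\). Hegyv\'ari, Pham and Xue showed that
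\[
L_u(N)\ge\exp\!\left(c\sqrt{\frac{\log N}{\log\log N}}\right)
\]
for all \(u\) and all large \(N\), and that \(L_u(N)\le N^{2/3+o(1)}\) almost surely for independent fair bits. We give short, self-contained proofs of both theorems. For the lower bound we condense their pigeonhole argument. For the upper bound we use a different method, a first-moment estimate for a product of cosines, which yields the stronger almost-sure bound
\[
L_u(N)\ll_{u,\eps}N^{1/2+\eps}\qquad(\eps>0).
\]
\end{abstract}

\section{Introduction}\label{sec:intro}

The subset sums of the powers of two include every positive integer. Questions about what survives for other geometric sequences, rounded to integers, go back to Graham \cite{Graham1964} and to Erd\H{o}s and Graham \cite{ErdosGraham1980}. For \((\lfloor\alpha2^n\rfloor)_{n\ge0}\) with \(1<\alpha<2\), Hegyv\'ari \cite{Hegyvari1994} found that an infinite arithmetic progression of subset sums exists exactly when \(\alpha\) is a dyadic rational. This note concerns the corresponding problem for finite progressions, studied by Hegyv\'ari, Pham and Xue \cite{HPX}.

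To a sequence \(u\in\{0,1\}^{\Z_{\ge0}}\) we attach the generators
\begin{equation}\label{eq:recurrence}
X_0=1,\qquad X_{n+1}=2X_n+u_n\qquad(n\ge0).
\end{equation}
The positive integers that are sums of distinct generators form a set \(A=A_u\). We denote by \(L_u(N)\) the largest \(\ell\) for which \(A\cap[1,N]\) contains \(a,a+d,\ldots,a+(\ell-1)d\) with some \(d\ge1\).

We prove the two main theorems of \cite{HPX}, the first as stated there and the second in a stronger form.

\begin{theorem}\label{thm:lower}
For suitable absolute constants \(c>0\) and \(N_0\), the inequality
\[
L_u(N)\ge\exp\!\left(c\sqrt{\frac{\log N}{\log\log N}}\right)
\]
holds for all binary sequences \(u\) and all \(N\ge N_0\).
\end{theorem}

\begin{theorem}\label{thm:upper}
Let the \(u_n\) be independent fair bits. With probability one, the following holds for every \(\eps>0\). Each progression in \(A_u\) of common difference \(d\) has length \(\ll_{u,\eps}d^{1+2\eps}\), and
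\[
L_u(N)\ll_{u,\eps}N^{1/2+\eps}\qquad(\forall N\ge1).
\]
\end{theorem}

Theorem~\ref{thm:lower} is \cite[Theorem~1.1]{HPX}. The almost-sure bound of \cite[Theorem~1.2]{HPX} is
\[
L_u(N)\le C_uN^{2/3}\exp\!\left(C\sqrt{\log N\log\log N}\right)\qquad(\forall N\ge3),
\]
and it follows from the case \(\eps=1/6\) of Theorem~\ref{thm:upper}.

The only earlier proofs we know are those in \cite{HPX}. The general results of Erd\H{o}s and S\'ark\"ozy \cite{ErdosSarkozy1992} and Schoen \cite{Schoen2011} on progressions in subset sums give no growing lower bound for generators this sparse. The upper bound in \cite{HPX} rests on a covering lemma for rotations, an analysis of rational approximations at consecutive scales, Hoeffding's inequality, and a separate lemma for small differences. None of these is needed here.

We take from \cite{HPX} the description of the gaps of \(A\) and the plan of showing that the gaps meet every residue class. The idea of the lower bound is also theirs, and our contribution to it is only to remove steps. A related pigeonhole argument appears in the work of Croot, Ruzsa and Schoen \cite{CRS2007}. Lemma~\ref{lem:arc} is a variant of a standard tool of Diophantine approximation; compare \cite[Theorem~2.2]{Baker1986}. Lemma~\ref{lem:mean} is modelled on the \(L^1\) estimates for digital exponential sums of Fouvry and Mauduit \cite{FouvryMauduit1996} and Maynard \cite{Maynard2019}, which likewise improve as the base grows. We prove both lemmas in full.

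We use the notation \(e(y):=e^{2\pi iy}\), and \(\|y\|\) is the distance from \(y\) to \(\Z\). Subscripts on \(\ll\) list the quantities on which the implied constant may depend.

\medskip
\noindent\textbf{Outline of the proofs.}
To obtain the lower bound, we sort the generators by their index modulo \(r\). One application of the pigeonhole principle produces, in the \(j\)th class, two subset sums that differ by \(2^jD\), where \(D\ne0\) does not depend on \(j\). Choosing one of the two sums from each class gives \(2^r\) terms in progression.

To obtain the upper bound, we fix a level \(k\) at which the gaps of \(A\) exceed a large constant. A long progression of difference \(d\) forces the subset sums of \(X_k,\ldots,X_{n-1}\) to avoid an arc modulo \(d\). Their Fourier transform, whose modulus is a product of cosines, must then have substantial mass at small frequencies. At these frequencies the product behaves like a Dirichlet kernel, and its expectation decays almost as fast as \(2^{-n}\). The two facts conflict once \(2^n\) is a little larger than \(d^2\).

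\section{The uniform lower bound}\label{sec:lower}

We first collect the properties of the generators needed in both proofs. Solving \eqref{eq:recurrence} gives
\begin{equation}\label{eq:closed}
X_n=2^n\Bigl(1+\sum_{j<n}u_j2^{-j-1}\Bigr)<2^{n+1}.
\end{equation}
Put \(U_n:=\sum_{j<n}u_j\). Adding the equations \(X_{i+1}-X_i=X_i+u_i\) for \(k\le i<n\), we get
\begin{equation}\label{eq:telescope}
X_n-\sum_{k\le i<n}X_i=X_k+U_n-U_k\ge X_k\qquad(0\le k\le n).
\end{equation}
For \(k\le n\le\infty\), let \(\Sigma[k,n)\) be the set of finite subset sums of \(\{X_i:k\le i<n\}\), including \(0\).

\begin{lemma}\label{lem:gaps}
Let \(k\ge0\).
\begin{enumerate}
\item[(i)] The sums of two different finite subsets of \(\{X_i:i\ge k\}\) differ by at least \(X_k\).
\item[(ii)] The intervals \([b,b+X_k)\) with \(b\in\Sigma[k,\infty)\) are disjoint and cover \(A\). For each such \(b\), the open interval \((b+X_k-U_k,\,b+X_k)\) contains no element of \(A\).
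\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:telescope} with \(X_n\) the largest generator lying in exactly one of the subsets. This also gives the disjointness in (ii). The rest of (ii) follows because every element of \(A\) equals \(b+y\) with \(b\in\Sigma[k,\infty)\) and \(0\le y\le\sum_{i<k}X_i=X_k-U_k-1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let \(N\ge8\), and put
\[
n:=\lfloor\log_2N\rfloor-1,\qquad
r:=\bigl\lfloor\sqrt{n/\log_2n}\bigr\rfloor,\qquad
t:=\bigl\lfloor\sqrt{n\log_2n}\bigr\rfloor.
\]
Then \(rt\le n\) and \(t<n\), and \((t+1)^{r-1}\le n^r/2<2^t\).

For each of the \(2^t\) sets \(I\subseteq\{0,r,\ldots,(t-1)r\}\), define
\[
Y_j(I):=\sum_{i\in I}X_{i+j}\qquad(0\le j<r).
\]
By \eqref{eq:recurrence}, the \(r-1\) numbers \(Y_{j+1}(I)-2Y_j(I)\) lie in \(\{0,\ldots,t\}\). Hence two sets \(I\ne J\) give the same list of numbers, and so
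\[
Y_j(I)-Y_j(J)=2^jD\qquad(0\le j<r),
\]
where \(D:=Y_0(I)-Y_0(J)\) is nonzero by Lemma~\ref{lem:gaps}(i). Since \(Y_j\) involves only indices congruent to \(j\) modulo \(r\), the set \(\Sigma[0,n)\) contains the sumset
\[
\sum_{j<r}\{Y_j(J),Y_j(I)\}=\sum_{j<r}Y_j(J)+\{0,D,2D,\ldots,(2^r-1)D\}.
\]
All its elements lie in \([0,X_n)\subseteq[0,N]\), so \(L_u(N)\ge2^r-1\). As \(r\sim\sqrt{\log N/\log\log N}\), the theorem holds with any positive \(c<\log2\).
\end{proof}

\section{The almost-sure upper bound}\label{sec:upper}

For \(0\le k\le n<\infty\), the set \(\Sigma[k,n)\) has \(2^{n-k}\) elements by Lemma~\ref{lem:gaps}(i). We study it through the function
\begin{equation}\label{eq:Phi}
\Phi_{k,n}(\xi):=\Bigl|\frac1{2^{n-k}}\sum_{x\in\Sigma[k,n)}e(\xi x)\Bigr|
=\prod_{k\le i<n}|\cos(\pi\xi X_i)|.
\end{equation}
We first show that a long progression makes a certain sum of values of \(\Phi_{k,n}\) large, and then that these values are small on average over \(u\).

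\subsection{Gaps and exponential sums}

Points that avoid an arc of the circle have a Fourier bias at low frequencies.

\begin{lemma}\label{lem:arc}
Let \(M,R\ge1\) be integers, and let \(y_1,\ldots,y_R\) be real numbers with \(\|y_j\|\ge1/M\) for all \(j\). Then
\[
\sum_{h=1}^{2M-2}\Bigl|\frac1R\sum_{j=1}^Re(hy_j)\Bigr|\ge\frac16.
\]
\end{lemma}

\begin{proof}
Let \(F(y):=\bigl|M^{-1}\sum_{m=1}^Me(my)\bigr|^2\). Then \(0\le F(y)\le\min\{1,(2M\|y\|)^{-2}\}\) and \(\int_0^1F=1/M\). The \(2M-1\) nonzero Fourier coefficients of \(F\) sum to \(F(0)=1\), so \(\int_0^1F^2\ge1/(2M)\) by Parseval's identity and the Cauchy--Schwarz inequality.

The trigonometric polynomial \(K:=F(4F-1)\) has degree at most \(2M-2\). By the bounds above,
\[
K(y_j)\le0,\qquad \widehat K(0)\ge\frac1M,\qquad |\widehat K(h)|\le3\int_0^1F=\frac3M.
\]
Expanding \(K\) in its Fourier series, we conclude that
\[
0\ge\frac1R\sum_{j=1}^RK(y_j)\ge\frac1M-\frac6M\sum_{h=1}^{2M-2}\Bigl|\frac1R\sum_{j=1}^Re(hy_j)\Bigr|.\qedhere
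\]
\end{proof}

\begin{proposition}\label{prop:bias}
Let \(k\le n\) and \(U_k\ge1\). If \(A\) contains a progression of common difference \(d\) with more than \(2\lceil X_n/d\rceil\) terms, then
\[
\sum_{1\le h\le4d/U_k}\Phi_{k,n}(h/d)\ge\frac16.
\]
\end{proposition}

\begin{proof}
Let \(a\) be the first term. The disjoint intervals \([b,b+X_n)\) with \(b\in\Sigma[n,\infty)\) cover \(A\), and each holds at most \(\lceil X_n/d\rceil\) terms. So the progression meets three of them. Let \([b,b+X_n)\) be the middle one. Every element of \(a+d\Z\) in this interval is a term of the progression, and therefore lies in \(A\).

Let \(x\in\Sigma[k,n)\). Then \(b+x\in\Sigma[k,\infty)\), so by Lemma~\ref{lem:gaps}(ii) the interval
\[
(b+x+X_k-U_k,\;b+x+X_k)
\]
misses \(A\). It lies inside \([b,b+X_n)\), because \(U_k<X_k\) and \(x+X_k\le X_n\) by \eqref{eq:telescope}. Hence it misses \(a+d\Z\), and its midpoint is at distance at least \(U_k/2\) from that set. In other words,
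\[
\Bigl\|\frac xd+\beta\Bigr\|\ge\frac{U_k}{2d}\quad\text{for all }x\in\Sigma[k,n),
\qquad\text{where }\beta:=\frac{b+X_k-U_k/2-a}{d}.
\]
Apply Lemma~\ref{lem:arc} to the points \(x/d+\beta\) with \(M:=\lceil2d/U_k\rceil\). The shift \(\beta\) does not affect the moduli of the exponential sums, and \(2M-2\le4d/U_k\).
\end{proof}

\subsection{Cosine products and independent digits}

From here on, the \(u_n\) are independent fair bits. The number \(\alpha:=1+\sum_{j\ge0}u_j2^{-j-1}\) is then uniform on \([1,2]\), and \eqref{eq:closed} gives \(|X_i-2^i\alpha|\le1\) for all \(i\).

\begin{lemma}\label{lem:mean}
Let \(s\ge2\) and \(k,t\ge0\) be integers, and put \(Q:=2^s\). If \(0<\xi\le1/(\pi sQ)\), then
\[
\E\,\Phi_{k,k+st}(\xi)\le\frac1\xi\Bigl(\frac{s+2}Q\Bigr)^t.
\]
\end{lemma}

\begin{proof}
Put \(\theta:=\xi\alpha\), and cut the product \eqref{eq:Phi} into \(t\) blocks of \(s\) consecutive factors. Replacing \(X_i\) by \(2^i\alpha\) changes a factor by at most \(\pi\xi\). As all factors lie in \([0,1]\), it changes a block by at most \(\pi s\xi\le1/Q\). The block starting at index \(m\) is therefore at most \(g(2^m\theta)\), where
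\[
g(y):=\frac1Q+\prod_{i=0}^{s-1}|\cos(\pi2^iy)|\le\frac1Q+\min\Bigl\{1,\frac1{2Q\|y\|}\Bigr\}.
\]
The inequality holds because, for \(y\notin\Z\), the product telescopes to \(|\sin(\pi Qy)|/(Q|\sin(\pi y)|)\). For \(0\le v<Q\), let \(w(v)\) be the maximum of \(g\) on \([v/Q,(v+1)/Q]\). Pairing \(v\) with \(Q-1-v\), we find
\[
\sum_{v=0}^{Q-1}w(v)\le1+2\Bigl(1+\sum_{v=1}^{Q/2-1}\frac1{2v}\Bigr)\le s+2.
\]
Since \(g\) has period one,
\[
\Phi_{k,k+st}(\xi)\le\prod_{j=0}^{t-1}w(v_j(\theta)),\qquad
v_j(y):=\bigl\lfloor Q\{2^{k+sj}y\}\bigr\rfloor,
\]
where \(\{\cdot\}\) is the fractional part. The functions \(v_j\) read disjoint blocks of \(s\) binary digits. Under Lebesgue measure on \([0,1]\) they are thus independent and uniform on \(\{0,\ldots,Q-1\}\). Finally, \(\theta\) is uniform on \([\xi,2\xi]\subseteq[0,1]\), so
\[
\E\,\Phi_{k,k+st}(\xi)\le\frac1\xi\int_0^1\prod_{j=0}^{t-1}w(v_j(y))\,dy
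\le\frac1\xi\Bigl(\frac{s+2}Q\Bigr)^t.\qedhere
\]
\end{proof}

\subsection{Summation over differences and proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It is enough to treat a fixed \(\eps>0\), since we may then intersect the resulting events over \(\eps=1,\frac12,\frac13,\ldots\). Choose \(s\ge2\) so large that \(Q=2^s\) satisfies
\[
\frac{s+2}Q\le Q^{-(2+\eps)/(2+2\eps)},
\]
and put \(\eta:=1/(\pi sQ)\). For \(d\ge1\), let \(t(d)\) be the least integer with \(Q^{t(d)}\ge d^{2+2\eps}\). For \(k\ge0\), define
\[
W_{k,d}:=\sum_{1\le h\le\eta d}\Phi_{k,k+st(d)}(h/d).
\]
Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:first-moment}
\E\,W_{k,d}\le\sum_{h=1}^d\frac dh\cdot d^{-2-\eps}\le\frac{1+\log d}{d^{1+\eps}}.
\end{equation}
This is summable over \(d\). Almost surely, therefore, \(\sum_dW_{k,d}<\infty\) for every \(k\) simultaneously. Almost surely \(u\) also has infinitely many ones.

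Fix a sequence \(u\) with both properties. Choose \(k\) with \(U_k\ge4/\eta\), and then \(d_0\ge1\) such that \(W_{k,d}<1/6\) for all \(d\ge d_0\). By Proposition~\ref{prop:bias} and \eqref{eq:closed}, a progression in \(A\) of difference \(d\ge d_0\) has length
\[
\ell\le2\Bigl\lceil\frac{2^{k+1}Q^{t(d)}}d\Bigr\rceil\ll_{u,\eps}d^{1+2\eps}.
\]
If \(d<d_0\), keeping every \(d_0\)th term leaves a progression of difference \(d_0d\) and length at least \(\ell/d_0\). So \(\ell\ll_{u,\eps}d^{1+2\eps}\) holds for all \(d\ge1\).

If the progression lies in \([1,N]\) and \(\ell\ge2\), then \(d\le N\) and \(\ell d\le2N\). Hence
\[
\ell^2\ll_{u,\eps}\ell d\cdot d^{2\eps}\le2N^{1+2\eps},
\]
which gives \(L_u(N)\ll_{u,\eps}N^{1/2+\eps}\).
\end{proof}

\section{Further discussion}\label{sec:discussion}

The two proofs of the upper bound differ mainly in their treatment of the rounding errors \(2^i\alpha-X_i\). In \cite{HPX}, about \(\log_2d\) of these errors are added, and the gaps must be longer than their total. This calls for a level \(k\) of order \(\log d\), and for concentration estimates to compare the two quantities. In \eqref{eq:Phi} each error stays in its own factor, and only \(s\) errors are ever combined. Gaps of constant length then suffice, and one level \(k\) serves for all \(d\).

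The exponent \(1/2\) is the limit of the argument as written. In \eqref{eq:first-moment}, the sum over frequencies costs one factor of \(d\), and summability costs another. The majorant in Lemma~\ref{lem:mean} has integral at least \(Q^{-t}\), since \(w(0)\ge1\), so we cannot take \(Q^{t(d)}\) smaller than \(d^2\). In particular, we do not settle the conjecture of \cite{HPX} that almost surely \(L_u(N)\le\exp(C\sqrt{\log N})\) for all large \(N\).

\end{document}
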